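\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gj}{{\mathfrak j}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\n}{\operatorname{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\kt}{{\widetilde k}}
\newcommand{\dt}{{\widetilde\delta}}
\newcommand{\vep}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
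\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Mean value theorem]
{A short proof of the mean value theorem for class numbers
of paired quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kable and Yukie found the mean value of the product of the class
numbers and regulators of paired quadratic fields by means of a
prehomogeneous vector space. We derive it from the class number
formula and the P\'olya--Vinogradov inequality. Each local density
becomes a sum of at most eight explicit terms, and adding them up
corrects two Euler factors in the constant as first printed.
A final section extends the argument to any base field and any
finite set of local conditions.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We begin with the theorems to be proved. Write $\Delta_K$, $h_K$ and
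$R_K$ for the discriminant, class number and regulator of a number
field $K$. Fix a squarefree integer $d_0\neq1$, put
$\kt=\Q(\sqrt{d_0})$ and let $\dt_p$ be the exponent of the prime $p$
in $\Delta_{\kt}$. Following Kable and Yukie, we call a quadratic field
$F=\Q(\sqrt a)\neq\kt$ \emph{paired} with $F^*=\Q(\sqrt{d_0a})$.
The field $\kt$ is omitted from every sum involving $F^*$. Let
\begin{equation*}
E'_p(d_0)=\begin{cases}
1-3p^{-3}+2p^{-4}+p^{-5}-p^{-6} & \text{$p$ split in $\kt$},\\
(1+p^{-2})(1-p^{-2}-p^{-3}+p^{-4}) & \text{$p$ inert in $\kt$},\\
(1-p^{-1})(1+p^{-2}-p^{-3}+p^{-2\dt_p-1}) & \text{$p$ ramified in $\kt$},
\end{cases}
\end{equation*}
and
\begin{gather*}
c_+(d_0)=\begin{cases}16&d_0>0,\\ 8\pi&d_0<0,\end{cases}\qquad
c_-(d_0)=\begin{cases}4\pi^2&d_0>0,\\ 8\pi&d_0<0,\end{cases}\\
M(d_0)=|\Delta_{\kt}|^{1/2}\zeta_{\kt}(2)\prod_pE'_p(d_0).
\end{gather*}

\begin{thm}\label{main1}
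For both signs,
\begin{equation*}
\lim_{X\to\infty}X^{-2}
\sum_{\substack{[F:\Q]=2\\ 0<\pm\Delta_F<X}}h_FR_Fh_{F^*}R_{F^*}
=c_\pm(d_0)^{-1}M(d_0).
\end{equation*}
\end{thm}

\begin{thm}\label{main2}
For both signs,
\begin{equation*}
\lim_{X\to\infty}X^{-2}
\sum_{\substack{[F:\Q]=2\\ 0<\pm\Delta_F<X}}
h_{F(\sqrt{d_0})}R_{F(\sqrt{d_0})}
=c_\pm(d_0)^{-1}h_{\kt}R_{\kt}M(d_0).
\end{equation*}
\end{thm}

These are the main theorems of \cite{KY1,KY2}, \emph{with two
corrections to the constant}, shown in Table \ref{corrections}.
The entries on the right are smaller than the true ones, so the
statements in \cite{KY2} do not hold exactly as printed. The
difference at split primes appears to be a misprint, as our factor is
the one in Taniguchi's theorem on $h_F^2R_F^2$ \cite{T}. The
difference at $2$ is an extra term $-2\lfloor\dt_p/2\rfloor$ in the
last exponent of the ramified factor. It comes from an error in
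\cite{KY2}, which we locate at the end of section \ref{local}.
Our references are to the 1999 arXiv versions; we have not compared the
constants with those in the journal versions.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Prime & This paper & As printed in \cite{KY2}\\
\hline\hline
$p$ split & last term $-p^{-6}$ & last term $-2p^{-6}$\\
\hline
$p=2$, $\dt_2=2$ & $37/64$ & $145/256$\\
\hline
$p=2$, $\dt_2=3$ & $145/256$ & $577/1024$\\
\hline
\end{tabular}
\vspace*{5pt}
\caption{The corrections to $E'_p(d_0)$}\label{corrections}
\end{table}

The only earlier proof we know is that of Kable and Yukie, which uses
the space of pairs of binary Hermitian forms. It needs the principal
part of the global zeta function of that space, a uniform estimate for
the local zeta functions, the filtering process of Datskovsky and
Wright, and the volumes of the local orbits. The wildly ramified
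orbits alone take up the whole of \cite{KY2}.

We work instead with the values $L(1,\chi_D)$. Their distribution was
found by Chowla and Erd\H os \cite{CE}, and their moments were studied
by Barban \cite{B}, Jutila \cite{J} and Granville and Soundararajan
\cite{GS}. From this literature we take the idea that $L(1,\chi_D)$ is
close on average to a short Euler product, and the separation of
square from non-square terms which proves it. The use of mean square
approximation by periodic functions to find correlations of class
numbers appears in the work of Peter \cite{P2}. What we add is the
application to paired fields and the evaluation of the local densities.

Very little of that theory is needed here. Our one estimate is an
upper bound for a sum of squares involving a single $L$-function. By
positivity we may sum over all integers, so we need no character sums
over fundamental discriminants, no large sieve and no information
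about zeros. The Cauchy--Schwarz inequality then reduces the problem
to finitely many primes. At each of these the pairing is just
multiplication by $d_0$ in $\Q_p^\times/\Q_p^{\times2}$, and wild
ramification causes no difficulty.

The paper is arranged as follows. Section \ref{review} lists the
classical facts we use. In section \ref{truncation} we replace the
$L$-values by finite Euler products, in section \ref{local} we compute
the local densities, and in section \ref{mean} we finish the proofs of
Theorems \ref{main1} and \ref{main2}. Section \ref{general} is not
needed for these theorems. It shows that the method also works in the
setting of \cite{KY1}, where the base field is arbitrary and local
conditions are imposed.

\section{Review of facts about quadratic fields}\label{review}

In this section we fix notation. The Kronecker symbol is written
$\leg an$ and the number of divisors of $n$ is $\tau(n)$.

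Let $C_p=\Q_p^\times/\Q_p^{\times2}$. We regard functions on $C_p$ as
functions on $\Q_p^\times$. For $c\in C_p$, let $\delta_p(c)$ be the
exponent of the discriminant of $\Q_p(\sqrt c)/\Q_p$, and put
\begin{equation*}
\ell_p(c)=(1-p^{-1})^{-1},\quad(1+p^{-1})^{-1}\quad\text{or}\quad1
\end{equation*}
according as this extension is trivial, unramified quadratic or
ramified. Let $u$ be the class giving the unramified quadratic
extension. Then $\delta_p(uc)=\delta_p(c)$. The group $C_p/\{1,u\}$ is
represented by $1,p$ for odd $p$ and by $\pm1,\pm2$ for $p=2$, and
\begin{equation}\label{deltas}
\delta_p(1)=0,\quad\delta_p(p)=1\ \ (p\text{ odd}),\quad
\delta_2(-1)=2,\quad\delta_2(\pm2)=3.
\end{equation}

Let $\cD$ be the set of discriminants of quadratic fields. The letter
$D$ always denotes an element of $\cD$. An integer belongs to
$\cD\cup\{1\}$ if and only if, for every $p$, it lies in
\begin{equation*}
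\Omega_p=\{a\in\Z_p\setminus\{0\}\mid\ord_p(a)=\delta_p(a)\}.
\end{equation*}
For odd $p$ this set is $\Z_p\setminus p^2\Z_p$. By \eqref{deltas},
$\delta_p$ and $\ord_p$ have the same parity, so each class $c$ meets
$\Omega_p$ in exactly one coset of $\Z_p^{\times2}$. For the additive
measure with $\vol(\Z_p)=1$, this gives
\begin{equation}\label{volume}
\vol(c\cap\Omega_p)=|2|_p\,\mu_p(c),\quad\text{where}\quad
\mu_p(c)=\tfrac12(1-p^{-1})p^{-\delta_p(c)}.
\end{equation}

If $K$ has $r_1$ real places, $r_2$ complex places and $e_K$ roots of
unity, put $\gamma_K=2^{r_1}(2\pi)^{r_2}$. The class number formula is
\begin{equation}\label{cnf}
h_KR_K=\gamma_K^{-1}e_K|\Delta_K|^{1/2}
\operatorname{Res}_{s=1}\zeta_K(s).
\end{equation}
For the quadratic field of discriminant $D$ the residue is
$L(D)=\sum_{n\geq1}\leg Dn n^{-1}$, whose Euler factor at $p$ is
$\ell_p(D)$.

The P\'olya--Vinogradov inequality \cite[Chapter 23]{D} says that the
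sum over any interval of a non-principal Dirichlet character modulo
$q$, primitive or not, is $O(q^{1/2}\log q)$. It applies to
$n\mapsto\leg Dn$ with $q=|D|$. If $n>0$ is not a square, it also
applies to $a\mapsto\leg an$, with $q=n$ for odd $n$ and $q=4n$ for
even $n$.

\section{The truncation of the Euler product}\label{truncation}

In this section we show that $L(D)$ may be replaced by
$L_y(D)=\prod_{p\leq y}\ell_p(D)$, where $y\geq1$ does not depend on
$X$. For a real function $f$ on $\cD$ put
\begin{equation*}
\|f\|=\limsup_{X\to\infty}
\Big(X^{-1}\sum_{|D|<X}f(D)^2\Big)^{1/2}.
\end{equation*}
This satisfies the triangle inequality.

\begin{prop}\label{meansquare}
We have $\|L\|<\infty$ and $\lim_{y\to\infty}\|L-L_y\|=0$.
\end{prop}
\begin{proof}
Fix $y$, let $X\to\infty$ and put $T=X^{2/3}$. For $|D|<X$, the terms
with $n>T$ contribute $O(T^{-1}X^{1/2}\log X)=o(1)$ to $L(D)$, by the
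P\'olya--Vinogradov inequality and partial summation. The product
$L_y(D)$ is the subseries of $L(D)$ over those $n$ with no prime
factor greater than $y$. As $\sum n^{-1}$ converges over such $n$, the
terms with $n>T$ contribute $o(1)$ here too. So, uniformly for $|D|<X$,
\begin{equation*}
L(D)-L_y(D)=P(D)+o(1),\qquad P(a)=\sum_{n\in I}\leg an\frac1n,
\end{equation*}
where $I$ is the set of $n\leq T$ with a prime factor greater than
$y$. Now
\begin{equation*}
\sum_{|D|<X}P(D)^2\leq\sum_{a\in\Z,\,|a|<X}P(a)^2
=\sum_{m,n\in I}\frac1{mn}\sum_{|a|<X}\leg a{mn}.
\end{equation*}
By the P\'olya--Vinogradov inequality again, the pairs for which $mn$
is not a square contribute
\begin{equation*}
\ll\sum_{m,n\leq T}(mn)^{-1/2}\log T\ll T\log T=o(X).
\end{equation*}
If $mn=j^2$ then $j>y$ and the inner sum is at most $2X+1$. Each $j$
arises from at most $\tau(j^2)$ pairs. Therefore
\begin{equation*}
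\|L-L_y\|^2\leq2\sum_{j>y}\tau(j^2)j^{-2}.
\end{equation*}
This is the tail of a convergent series, which proves the second
claim. The first follows on taking $y=1$, since $L_1=1$.
\end{proof}

If $D=\Delta_F$, write $D^*=\Delta_{F^*}$ and put
\begin{equation*}
W(D)=|D^*/D|^{1/2}L(D)L(D^*).
\end{equation*}
Define $W_y(D)$ in the same way with $L_y$ in place of $L$.

\begin{cor}\label{replace}
We have
\begin{equation*}
\lim_{y\to\infty}\limsup_{X\to\infty}X^{-1}
\sum_{|D|<X}|W(D)-W_y(D)|=0.
\end{equation*}
\end{cor}
\begin{proof}
The map $D\mapsto D^*$ is injective, and $|D^*|\leq|\Delta_{\kt}D|$ by
\eqref{deltas}. With $f=L-L_y$ we have
\begin{equation*}
|W(D)-W_y(D)|\leq|\Delta_{\kt}|^{1/2}\,
\big|f(D)L(D^*)+L_y(D)f(D^*)\big|.
\end{equation*}
By the Cauchy--Schwarz inequality the upper limit is at most
$|\Delta_{\kt}|\,\|f\|\,(\|L\|+\|L_y\|)$. Since
$\|L_y\|\leq\|L\|+\|f\|$, this tends to $0$ by Proposition
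\ref{meansquare}.
\end{proof}

\section{The local densities}\label{local}

In this section we average the factor which a single prime contributes
to $W$. That factor is
\begin{equation*}
w_p(c)=p^{(\delta_p(d_0c)-\delta_p(c))/2}\ell_p(c)\ell_p(d_0c).
\end{equation*}
We put $\vep_p(c)=\mu_p(c)w_p(c)$ and call
$E_p=\sum_{c\in C_p}\vep_p(c)$ the \emph{local density}. Throughout
the section $t=p^{-1}$ and $\dt=\dt_p=\delta_p(d_0)$.

\begin{lem}\label{twosums}
\begin{itemize}
\item[(1)] We have $\frac12\sum_{c\neq1,u}t^{\delta_p(c)}=t$.
\item[(2)] If $\dt>0$ then
\begin{equation*}
\frac12\sum_{c\neq1,u,d_0,ud_0}
t^{(3\delta_p(c)+\dt-\delta_p(d_0c))/2}
=(1-t)\sum_{j=1}^{\dt-1}t^{2j}.
\end{equation*}
\end{itemize}
\end{lem}
\begin{proof}
We may drop the factor $\frac12$ and sum over $C_p/\{1,u\}$, using
\eqref{deltas}. For odd $p$, the sum in (1) has the single term $t$
and both sums in (2) are empty. Let $p=2$, so that $t=1-t=\frac12$.
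The sum in (1) is $t^2+2t^3=t$. The left side of (2) has two terms.
If $\dt=2$ then $(\delta_2(c),\delta_2(d_0c))=(3,3)$ for both, and we
get $2t^4=t^3$. If $\dt=3$ then the pairs are $(2,3)$ and $(3,2)$, and
we get $t^3+t^5$.
\end{proof}

\begin{prop}\label{density}
Let $\zeta_{\kt,p}$ be the product of the Euler factors of
$\zeta_{\kt}$ above $p$. Then
$E_p=p^{\dt/2}\zeta_{\kt,p}(2)E'_p(d_0)$. Consequently $\prod_pE_p$
converges to $M(d_0)$.
\end{prop}
\begin{proof}
If $p$ is unramified in $\kt$ then $w_p(c)=1$ for $c\neq1,u$, and
these classes contribute $(1-t)t$ by Lemma \ref{twosums}(1). Adding
the classes $1$ and $u$, we obtain
\begin{equation*}
E_p=(1-t)\Big(t+\frac{1+t^2}{(1-t^2)^2}\Big)
=\frac{1-3t^3+2t^4+t^5-t^6}{(1-t^2)^2}
\end{equation*}
if $p$ is split and
\begin{equation*}
E_p=(1-t)\Big(t+\frac1{1-t^2}\Big)
=\frac{(1+t^2)(1-t^2-t^3+t^4)}{1-t^4}
\end{equation*}
if $p$ is inert.

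Let $p$ be ramified and consider $t^{\dt/2}E_p/(1-t)$. The classes
$1,u$ contribute $1/(1-t^2)$ to it, and $d_0,ud_0$ contribute
$t^{2\dt}/(1-t^2)$. The others give the sum in Lemma
\ref{twosums}(2). Hence
\begin{equation*}
\frac{t^{\dt/2}E_p}{1-t}
=\frac{1+t^{2\dt}+(1-t)(t^2-t^{2\dt})}{1-t^2}
=\frac{1+t^2-t^3+t^{2\dt+1}}{1-t^2}.
\end{equation*}
In all three cases the last denominator is $\zeta_{\kt,p}(2)^{-1}$.
\end{proof}

We now explain the disagreement with \cite{KY2} at $p=2$; nothing
below depends on this paragraph. To pass to the normalization used
there, multiply $\vep_p(c)$ by $t^{\dt/2}(1-t^2)^2$. The classes in
Lemma \ref{twosums}(2) then reproduce Table 2 of \cite{KY2}, while
$d_0$ and $ud_0$ give Table 1 of \cite{KY2} with
$\lfloor\dt/2\rfloor$ replaced by $0$. That table rests on the last
lemma of \cite[section 5]{KY2}, which counts a stabilizer modulo
$p^{\dt+1}$. Its proof takes a Hermitian matrix
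$\left(\begin{smallmatrix}y_0&y_1\\y_1^\sigma&y_2\end{smallmatrix}\right)$
to lie in the module $\operatorname{Span}(\bar w_\eta)$ whenever
$y_2=0$ and $y_1-y_1^\sigma=y_0(\eta_1-\eta_2)$. Under wild
ramification this condition is not sufficient. For $\Q_2(\sqrt{-1})$
the modulus is $8$, and $y_0=y_2=0$, $y_1=4\sqrt{-1}$ satisfies it,
although every element of the span with $y_0=0$ has $y_1\in\Z/8\Z$.
The stabilizer is overcounted as a result.

\section{The mean values over $\Q$}\label{mean}

It remains to average $W_y$, which we do with the usual sieve for
squarefree numbers.

\begin{lem}\label{sieve}
If $y\geq|\Delta_{\kt}|$ then
\begin{equation*}
\lim_{X\to\infty}X^{-1}\sum_{0<\pm D<X}W_y(D)
=\frac12\prod_{p\leq y}E_p\prod_{p>y}(1-p^{-2}).
\end{equation*}
\end{lem}
\begin{proof}
The primes $p>y$ are odd and unramified in $\kt$, so
$W_y(D)=\prod_{p\leq y}w_p(D)$. Take an integer $z>y$. For $a\in\Z$,
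let $\phi(a)=\prod_{p\leq y}w_p(a)$ if $a\in\Omega_p$ for all
$p\leq z$, and $\phi(a)=0$ otherwise. Then $\phi$ is a product over
$p\leq z$ of functions periodic modulo a power of $p$. By the Chinese
remainder theorem and \eqref{volume}, its mean value is
\begin{equation*}
\frac12\prod_{p\leq y}E_p\prod_{y<p\leq z}(1-p^{-2}),
\end{equation*}
the factor $\frac12$ being $|2|_2$. Also $\phi(D)=W_y(D)$, and $\phi$
is bounded independently of $z$. If $\phi(a)\neq0$ and
$a\notin\cD\cup\{1\}$ then $p^2\mid a$ for some $p>z$. At most
$\sum_{p>z}Xp^{-2}\leq X/z$ such integers satisfy $0<\pm a<X$. The
lemma follows on letting $X\to\infty$ and then $z\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $y\to\infty$ in Lemma \ref{sieve}. By Corollary \ref{replace} and
Proposition \ref{density}, $\sum_{0<\pm D<X}W(D)\sim\frac12M(d_0)X$.
Partial summation gives
\begin{equation*}
\sum_{0<\pm D<X}|D|\,W(D)\sim\tfrac14M(d_0)X^2.
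\end{equation*}
For all but finitely many $F$ we have $e_F=e_{F^*}=2$, and then
\eqref{cnf} shows that
\begin{equation*}
h_FR_Fh_{F^*}R_{F^*}=4(\gamma_F\gamma_{F^*})^{-1}|D|\,W(D),
\qquad D=\Delta_F.
\end{equation*}
Here $\gamma_F$ is $4$ if $D>0$ and $2\pi$ if $D<0$, and $D^*$ has the
sign of $d_0D$. So $\gamma_F\gamma_{F^*}=c_\pm(d_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the classical class number relation for the biquadratic field
$K=F(\sqrt{d_0})$. Factoring $\zeta_K$ into $L$-functions, applying
the conductor-discriminant formula and counting infinite places, we get
\begin{equation*}
\zeta_F\zeta_{F^*}\zeta_{\kt}=\zeta_{\Q}^2\zeta_K,\qquad
|\Delta_F\Delta_{F^*}\Delta_{\kt}|=|\Delta_K|,\qquad
\gamma_F\gamma_{F^*}\gamma_{\kt}=4\gamma_K.
\end{equation*}
Only finitely many quadratic extensions of $\kt$ are generated by a
root of unity, so $e_Fe_{F^*}e_{\kt}=4e_K$ for all but finitely many
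$F$. For these $F$, \eqref{cnf} gives
$h_KR_K=h_{\kt}R_{\kt}\,h_FR_Fh_{F^*}R_{F^*}$. Now apply Theorem
\ref{main1}.
\end{proof}

\section{The mean values over a number field}\label{general}

In this section we carry the same argument over to a number field $k$
of degree $r=r_1+2r_2$, with ring of integers $\co$ and a fixed
quadratic extension $\kt=k(\sqrt{d_0})$. (For earlier work on moments
of class numbers of binary forms over number fields, see Peter
\cite{P1}.) Let $\rho$ be the residue of $\zeta_k$ at $1$ and $\n$ the
absolute norm. Implied constants may depend on $k$.

For every place $v$ put $C_v=k_v^\times/k_v^{\times2}$. If $v$ is
finite, with residue field of order $q_v$, define $\delta_v$, $\dt_v$,
$\ell_v$, $\mu_v$, $w_v$, $\vep_v$, $E_v$ and $E'_v(d_0)$ as before,
with $q_v$ in place of $p$. Let $S$ consist of the infinite places and
a finite set $S_0$ of finite places, and fix $c_v\in C_v$ for
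$v\in S$. Let $\cF(X)$ be the set of quadratic extensions
$F=k(\sqrt a)$ with $\n\Delta_{F/k}<X$ and $a\in c_v$ for all
$v\in S$. As before $F^*=k(\sqrt{d_0a})$. The number
$\gamma=\gamma_F\gamma_{F^*}$ is constant on this family.

\begin{thm}\label{main3}
We have
\begin{equation*}
\lim_{X\to\infty}X^{-2}\sum_{F\in\cF(X)}h_FR_Fh_{F^*}R_{F^*}
=\frac{e_k^2\Delta_k^2\rho^3}{2^{r_1+r_2+1}\gamma}
\prod_{v\in S_0}\vep_v(c_v)\prod_{v\notin S}E_v,
\end{equation*}
and $E_v=q_v^{\dt_v/2}\zeta_{\kt,v}(2)E'_v(d_0)$ at every finite place.
\end{thm}

We quote two more standard results. The first is the unweighted count
of quadratic extensions (\cite{DW}; see also \cite{W}): for every
choice of $S$ and $(c_v)$,
\begin{equation}\label{count}
\#\cF(X)\sim\frac{\rho X}{2^{r_1+r_2}}
\prod_{v\in S_0}\mu_v(c_v)\prod_{v\notin S}(1-q_v^{-2}).
\end{equation}
The second is the convexity bound \cite[Chapter 5]{IK}. The function
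$L(s,\chi_F)=\zeta_F(s)/\zeta_k(s)$ is entire, has polynomial growth
in vertical strips, and is
$O_\epsilon((|s|^r\n\Delta_{F/k})^{1/4+\epsilon})$ on the line
$\operatorname{Re}s=\frac12$.

The next lemma takes the place of the P\'olya--Vinogradov inequality
and has the familiar proof by Poisson summation. In it $\leg a\gn$ is
the quadratic residue symbol.

\begin{lem}\label{poisson}
Let $\Phi$ be a Schwartz function on $k\otimes\R$ whose Fourier
transform has compact support. If the ideal $\gn$ is prime to $2$ and
not a square then, uniformly in $Z>0$,
\begin{equation*}
\sum_{a\in\co}\leg a\gn\Phi(a/Z)\ll_\Phi(\n\gn)^{1/2}.
\end{equation*}
\end{lem}
\begin{proof}
Write $\gn=\gq\gr^2$ with $\gq\neq\co$ squarefree. Inclusion--exclusion
over the primes dividing $\gr$ but not $\gq$ expresses the sum as a
signed sum of at most $\n\gr$ sums
$\sum_{a\in\gc}\leg a\gq\Phi(a/Z)$, with $\gc$ prime to $\gq$. Let
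$\gd$ be the different of $k$. By Poisson summation each of these is a
fixed constant times
\begin{equation*}
\frac{Z^r}{\n(\gc\gq)}\sum_{b\in(\gc\gq\gd)^{-1}}G(b)\widehat\Phi(Zb),
\qquad G(b)=\sum_{a\in\gc/\gc\gq}\leg a\gq e^{2\pi i\tr(ab)}.
\end{equation*}
As $\gc/\gc\gq\cong\co/\gq$, the sum $G(b)$ is a product of quadratic
Gauss sums over residue fields. So $G(0)=0$ and
$|G(b)|\leq(\n\gq)^{1/2}$. A non-zero $b$ has
$|\n b|\gg\n(\gc\gq)^{-1}$, and hence length $\gg\n(\gc\gq)^{-1/r}$.
By packing, $O(Z^{-r}\n(\gc\gq))$ non-zero $b$ have
$\widehat\Phi(Zb)\neq0$. Thus each sum is $O((\n\gq)^{1/2})$.
\end{proof}

Put $L(F)=L(1,\chi_F)$ and let $L_y(F)$ be its Euler product over
$q_v\leq y$. Define $\|\cdot\|$, $W$ and $W_y$ as in section
\ref{truncation}, with $\n\Delta_{F/k}$ in place of $|D|$.

\begin{prop}\label{generalsquare}
Proposition \ref{meansquare} and Corollary \ref{replace} hold over $k$.
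\end{prop}
\begin{proof}
Fix integral representatives of the ideal classes, and let $\gf$ be
their product with $2\co$. Each $F$ with $\n\Delta_{F/k}<X$ is
$k(\sqrt{a_F})$, where $a_F\co=\ga\gb^2$ with $\ga$ integral and
squarefree and $\gb$ one of the representatives. The primes dividing
$\ga$ ramify in $F$, so $|\n a_F|\ll X$. After multiplying $a_F$ by
the square of a unit, we may assume that all its conjugates are
$O(Z)$, where $Z=X^{1/r}$. For $\gn$ prime to $\gf$ we have
$\chi_F(\gn)=\leg{a_F}\gn$.

Fix $y\geq\n\gf$. The Euler factors at the primes dividing $\gf$ are
bounded and common to $L$ and $L_y$, so we may remove them; we mark
this by a superscript $\gf$. With $T=X^{2/3}$,
\begin{equation*}
\sum_{(\gn,\gf)=1}\frac{\chi_F(\gn)}{\n\gn}e^{-\n\gn/T}
=\frac1{2\pi i}\int_{\operatorname{Re}s=1}
L^{\gf}(1+s,\chi_F)\Gamma(s)T^s\,ds.
\end{equation*}
Moving the line to $\operatorname{Re}s=-\frac12$ shows that this is
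$L^{\gf}(F)+O(X^{-1/12+\epsilon})$. Inserting the same weights in the
series for $L_y^{\gf}(F)$ changes it by $o(1)$, by dominated
convergence. So $L^{\gf}(F)-L^{\gf}_y(F)=P(a_F)+o(1)$ uniformly, where
$P(a)$ is the sum of $\leg a\gn(\n\gn)^{-1}e^{-\n\gn/T}$ over the $\gn$
prime to $\gf$ with a prime factor of norm greater than $y$.

Choose $\Phi\geq0$ as in Lemma \ref{poisson}, with $\Phi\geq1$ on a
fixed ball containing every $a_F/Z$. Then
$\sum_FP(a_F)^2\leq\sum_{a\in\co}P(a)^2\Phi(a/Z)$. Expanding the
square and applying Lemma \ref{poisson} to the non-square terms, we
find that this is
\begin{equation*}
\ll X\sum_{\n\gj>y}\frac{\tau(\gj^2)}{(\n\gj)^2}
+\Big(\sum_{\gn}\frac{e^{-\n\gn/T}}{(\n\gn)^{1/2}}\Big)^2.
\end{equation*}
The first sum is the tail of a convergent series and the second term
is $O(T)=o(X)$. So $\|L-L_y\|\to0$. Since $L_y$ is bounded and there
are $O(X)$ fields, $\|L\|<\infty$ also. The corollary follows as
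before, because $\Delta_{F^*/k}$ divides
$\Delta_{\kt/k}\Delta_{F/k}$.
\end{proof}

\begin{lem}\label{generalsums}
Lemma \ref{twosums} holds at every finite place $v$, with $t=q_v^{-1}$.
\end{lem}
\begin{proof}
Let $\gp$ be the prime at $v$ and $m=\ord_v(2)\geq0$. Local class
field theory identifies $C_v$ with the group of characters of
$k_v^\times$ of order at most two, and $\delta_v$ with the exponent of
the conductor. So the classes with $\delta_v(c)\leq i$ form a
subgroup, whose order is twice the number of solutions of $x^2=1$ in
$\co/\gp^i$. That number is $q_v^{\lfloor i/2\rfloor}$ for $i\leq2m$
and $2q_v^m$ for $i>2m$.

From now on we count classes modulo $\{1,u\}$. The non-trivial ones
consist of $(1-t)t^{-j}$ classes with $\delta_v=2j$ for each
$1\leq j\leq m$, and $t^{-m}$ classes with $\delta_v=2m+1$. Hence
\begin{equation}\label{tail}
\sum_{\delta_v(c)>2j}t^{\delta_v(c)}=t^{j+1}\qquad(0\leq j\leq m).
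\end{equation}
The case $j=0$ is (1).

Consider (2), and let $0<2j<\dt$. The classes with $\delta_v(c)=2j$
have $\delta_v(d_0c)=\dt$ and contribute $(1-t)t^{2j}$. Those with
$\delta_v(d_0c)=2j$ have $\delta_v(c)=\dt$ and contribute
$(1-t)t^{2(\dt-j)}$. If $\dt=2m+1$ there are no others. If $\dt=2l$,
the others satisfy $\delta_v(c)=\delta_v(d_0c)$. They are the classes
with $\delta_v(c)\geq2l$, apart from the $t^{1-l}$ classes with
$\delta_v(d_0c)<2l$. By \eqref{tail} they contribute
$t^l(t^l-t^{1-l}t^{2l})=(1-t)t^{2l}$, which is the one missing term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The formula for $E_v$ follows from Lemma \ref{generalsums} by the
computation in Proposition \ref{density}. For large $y$ and
$F=k(\sqrt a)$ we have $W_y(F)=\prod_{q_v\leq y}w_v(a)$. Apply
\eqref{count} to each choice of classes at the places with
$q_v\leq y$, and then let $y\to\infty$ using Proposition
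\ref{generalsquare}. This gives
\begin{equation*}
\sum_{F\in\cF(X)}W(F)\sim\frac{\rho X}{2^{r_1+r_2}}
\prod_{v\in S_0}\vep_v(c_v)\prod_{v\notin S}E_v.
\end{equation*}
For all but finitely many $F$ we have $e_F=e_{F^*}=e_k$, and then
\eqref{cnf} shows that
\begin{equation*}
h_FR_Fh_{F^*}R_{F^*}
=\gamma^{-1}e_k^2\Delta_k^2\rho^2\,\n(\Delta_{F/k})\,W(F).
\end{equation*}
Partial summation completes the proof.
\end{proof}

The argument for Theorem \ref{main2} also applies over $k$. It shows
that the limit for $h_{F(\sqrt{d_0})}R_{F(\sqrt{d_0})}$ is that of
Theorem \ref{main3} multiplied by $h_{\kt}R_{\kt}(h_kR_k)^{-2}$.

\end{document}
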